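# When is the moment-angle complex $\mathcal Z_K(D^n,S^{n-1})$ a wedge of spheres?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grujić and Welker proved that $\mathcal Z_K(D^n,S^{n-1})$ is a wedge of spheres when the Alexander dual of $K$ is vertex decomposable. Several weaker sufficient conditions have been found since. We give a necessary and sufficient condition for every $K$ and every $n\ge1$, in terms of an explicit map from a diagonal arrangement complement to $|K|$. We also determine the Hurewicz image and characterize when the space is a co-H-space. The answers are the same for all $n\geq 2$, and an example shows that the co-H property is strictly stronger for $n=1$. For $\dim K\le3$ the wedge-of-spheres criterion depends only on a cohomology ring.

## 1. Introduction

Let $K$ be a simplicial complex on a set $V$ of size $m\geq1$, with every singleton a face. For $\emptyset\ne I\subseteq V$, let $K_I$ be the restriction of $K$ to $I$. For pointed CW complexes $X=(X_v)_{v\in V}$ put
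$$\mathcal Z_K(CX,X)=\Big\{z\in\prod_v CX_v:\{v:z_v\notin X_v\}\in K\Big\},\qquad \widehat X^I=\bigwedge_{v\in I}X_v .$$
Write $Z_n(K)=\mathcal Z_K(D^n,S^{n-1})$. Bahri, Bendersky, Cohen and Gitler [BBCG] showed that the decomposition
$$\mathcal Z_K(CX,X)\simeq\bigvee_{\emptyset\neq I\subseteq V}\Sigma|K_I|\wedge\widehat X^I\tag{1}$$
always holds after one suspension. In particular,
$$\widetilde H_i(Z_n(K))\cong\bigoplus_{I\neq\emptyset}\widetilde H_{i-1-(n-1)|I|}(K_I).\tag{2}$$
Homology is integral unless stated otherwise. A point counts as an empty wedge of spheres.

### Previous results

Grujić and Welker [GW] proved that $Z_n(K)$ is a wedge of spheres for all $n\ge 1$ if the Alexander dual of $K$ is vertex decomposable. The spheres are then counted by (2). The strongest later results I know of are the following.

* Iriye and Kishimoto [IK1] extended this to duals that are sequentially Cohen–Macaulay over $\mathbb Z$, and further under a "homology fillability" hypothesis. They proved (1) for all $X$ when the fat wedge filtration of $Z_1(K)$ is trivial, for instance when $K$ is $\lceil \dim K/2\rceil$-neighbourly. They also showed that $Z_2(K)$ satisfies (1) if and only if it is a co-H-space, if and only if its own fat wedge filtration is trivial.
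* Beben and Grbić [BG1] gave a sufficient condition, and a different necessary condition, for $Z_2(K)$ to be a co-H-space. They obtained a characterization for $m/3$-neighbourly complexes [BG2].
* Amelotte and Briggs [AB] showed that the Hurewicz image of $Z_2(K)$ contains the classes of boundaries of minimal non-faces. This recovers a theorem of Beben and Grbić: $Z_2(K)$ is a wedge of spheres when these classes generate the homology of every $K_I$ over every field ("HMF complexes").
* Golodness is necessary, but it is not sufficient even when the homology is torsion-free [IY, Li]. Its relation to (1) has been studied for 2-complexes [IK2] and 3-manifolds [IK3].

### New results

For $x\in\mathbb R^V$, let $\operatorname{top}(x)\subseteq V$ be the set where $x$ attains its maximum. Put
$$M(K)=\{x\in\mathbb R^V:\text{every level set of }x\text{ is a face of }K\}.$$
This is the complement of the diagonal subspace arrangement of $K$. In §2 we define a map
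$$\tau_K:M(K)\to|K|,$$
a continuous version of $x\mapsto\operatorname{top}(x)$. Write $M_I=M(K_I)$ and $\tau_I=\tau_{K_I}$. Composing the Hurewicz map with $(\tau_K)_*$ defines subgroups
$$\mathrm{Sph}^1_j(K)=\operatorname{im}\big(\pi_{j+1}(\Sigma M(K))\to\widetilde H_j(K)\big)\ \subseteq\ \mathrm{Sph}^\infty_j(K)=\operatorname{im}\big(\pi^s_j(M(K))\to\widetilde H_j(K)\big).$$

**Theorem A.** *Put $\mathrm{Sph}=\mathrm{Sph}^1$ if $n=1$, and $\mathrm{Sph}=\mathrm{Sph}^\infty$ if $n\ge2$.*

1. *$Z_n(K)$ is homotopy equivalent to a wedge of spheres if and only if, for every nonempty $I$, the group $\widetilde H_*(K_I)$ is free and equals $\mathrm{Sph}_*(K_I)$.*
2. *For every $K$, the Hurewicz image of $Z_n(K)$ corresponds under (2) to $\bigoplus_I\mathrm{Sph}_*(K_I)$.*

**Theorem B.** *Suppose that all $X_v$ are connected, or that all $X_v=S^0$. The following are equivalent.*

* (i) *$\mathcal Z_K(CX,X)$ is a co-H-space.*
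* (ii) *The decomposition (1) holds.*
* (iii) *For every nonempty $I$, the map $\Sigma\tau_I\wedge1:\Sigma M_I\wedge\widehat X^I\to\Sigma|K_I|\wedge\widehat X^I$ has a right homotopy inverse.*

*If all $X_v=S^0$, these conditions are also equivalent to triviality of the fat wedge filtration of $Z_1(K)$.*

**Corollary.** *For $n\ge2$, $Z_n(K)$ is a co-H-space if and only if every $\tau_I$ has a stable right inverse. Each of the properties "$Z_n(K)$ is a wedge of spheres" and "$Z_n(K)$ is a co-H-space" is independent of $n\ge2$, and follows from the same property for $n=1$.*

In low dimensions the criterion is algebraic.

**Theorem C.** *Suppose $H_j(K_I)=0$ for all $I$ and all $j\ge4$. The following are equivalent.*

* (a) *$Z_n(K)$ is a wedge of spheres for some $n\ge1$.*
* (b) *$Z_n(K)$ is a wedge of spheres for all $n\ge1$.*
* (c) *$K$ is Golod over every field and every $H_*(K_I)$ is torsion-free.*

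*If $\dim K\le3$, these hold if and only if $\widetilde H^*(Z_2(K);\mathbb Z)$ is torsion-free with trivial cup product. Both statements fail for a complex of dimension $4$.*

**Theorem D.** *For every essential map $f:S^d\to S^k$ with $k\ge1$, there is a complex $K_f$ with the following properties.*

* *For $n\ge2$, $Z_n(K_f)$ is a co-H-space if and only if $f$ is stably null.*
* *If $Z_1(K_f)$ is a co-H-space, then $\Sigma^3f$ is null.*

*In particular, there is a $K$ such that $Z_n(K)$ is a suspension for all $n\ge2$, while $Z_1(K)$ is not a co-H-space.*

Outside the range of Theorem C, I do not know whether the *wedge-of-spheres* property for $n=2$ implies it for $n=1$.

The link between loop spaces of polyhedral products and diagonal arrangements is due to Dobrinskaya [Do]. The idea of combining configuration spaces with Ganea's co-H criterion is from [BG1], and Proposition 3.1 is a version of the scanning map used there. The main new ingredient is Proposition 3.2. It gives an explicit unstable map in the opposite direction, modelled on James–Hopf invariants, which proves that the conditions are necessary.

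## 2. The map $\tau$

We work with compactly generated spaces and identify the reduced and unreduced suspensions of a nonempty space of CW type. If $Y$ has components $Y_1,\dots,Y_r$, then
$$\Sigma Y\simeq \Sigma Y_1\vee\dots\vee\Sigma Y_r\vee\bigvee\nolimits^{r-1}S^1.\tag{3}$$
We use the realization
$$|K|=\{p\in[0,1]^V:\max p=1,\ \operatorname{supp}p\in K\},$$
which radial projection identifies with the usual one. Let $\mathbf 1_I$ be the indicator vector of $I$, and $\mathbf 1=\mathbf 1_V$. Both $|K|$ and $M(K)$ lie in
$$U(K)=\{x\in\mathbb R^V:\operatorname{top}(x)\in K\}.$$

**Lemma 2.1.** *The inclusion $j:|K|\to U(K)$ is a homotopy equivalence.*

*Proof.* For a nonempty face $\sigma$, the open set $U_\sigma=\{x:\operatorname{top}(x)\subseteq\sigma\}$ is star-shaped about $\mathbf 1_\sigma$ and contains the simplex $|\sigma|$. These sets cover $U(K)$, and $U_\sigma\cap U_{\sigma'}=U_{\sigma\cap\sigma'}$, with $U_\emptyset=\emptyset$. The simplices cover $|K|$ with the same intersection pattern. Apply the gluing lemma. ∎

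Two maps into $U(K)$ with the same top set at every point are homotopic along straight lines. By Lemma 2.1, two such maps into $|K|$ are homotopic in $|K|$.

For $x\in M(K)$, let $\delta(x)$ be the minimum of $1$ and the numbers $\max_\omega x-\min_\omega x$, taken over all non-faces $\omega$. Then $\delta$ is positive and continuous. Any set on which $x$ varies by less than $\delta(x)$ is a face. Define
$$\tau_K(x)_v=\max\Big(0,\ 1-\frac{\max x-x_v}{\delta(x)}\Big).$$
Then $\tau_K(x)\in|K|$ and $\operatorname{top}(\tau_K(x))=\operatorname{top}(x)$. Hence $j\tau_K$ is homotopic to the inclusion $M(K)\subseteq U(K)$.

**Lemma 2.2.**

* (a) *For nonempty $I$, the composite $M_I\to|K_I|\subseteq|K|$ factors through $\tau_K$ up to homotopy.*
* (b) *For a minimal non-face $\omega$, the inclusion $|\partial\omega|\subseteq|K|$ factors through $\tau_K$ up to homotopy.*
* (c) *If $V=I\sqcup J$ with $I,J\neq\emptyset$, the composite $M(K)\to|K|\subseteq|K_I*K_J|$ is null-homotopic.*
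* (d) *Let $Y$ be a pointed CW complex. If $\Sigma\tau_J\wedge1_Y$ has a right homotopy inverse for every connected component $K_J$ of $K$, then so does $\Sigma\tau_K\wedge1_Y$.*

*Proof.* (a) Extend $x\in M_I$ by giving the other vertices the values $\min x-1,\min x-2,\dots$. This maps $M_I$ to $M(K)$ and preserves top sets.

(b) Both $M(K_\omega)$ and $U(K_\omega)$ consist of all nonconstant vectors. So $\tau_\omega$ is a homotopy equivalence, and (a) applies.

(c) For $x\in M(K)$ and $\theta\ge0$, the set $\operatorname{top}(x+\theta\mathbf 1_I)$ meets each of $I$ and $J$ in a subset of a level set of $x$. So $x+\theta\mathbf 1_I\in U(K_I*K_J)$. Increase $\theta$ from $0$ to $1+\max x-\min x$. The final top set is $\operatorname{top}(x|_I)$, so the composite is homotopic to $x\mapsto\tau_I(x|_I)$. This factors through the null-homotopic inclusion $|K_I|\subseteq|K_I*K_J|$.

(d) By (a), the map $\bigsqcup_J\tau_J:\bigsqcup_JM_J\to|K|$ factors through $\tau_K$ up to homotopy. By (3), its suspension is the wedge of the maps $\Sigma\tau_J$ and the identity of a wedge of circles. ∎

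## 3. Two factorizations

In this section the $X_v$ are arbitrary. Abbreviate $Z=\mathcal Z_K(CX,X)$, $M=M(K)$, $\tau=\tau_K$ and $\widehat X=\widehat X^V$. Put $T_I=\Sigma|K_I|\wedge\widehat X^I$ and $T=T_V$.

Write points of the reduced cone $CX_v=X_v\wedge[0,1]$ as $u\cdot y$, with $0\cdot y=*$ and $1\cdot y=y\in X_v$. For $e\in[0,1]$ put $e\cdot(u\cdot y)=(eu)\cdot y$. A bar denotes the image in $CX_v/X_v=X_v\wedge S^1$, where $S^1=[0,1]/\{0,1\}$.

Let
$$R=Z_1(K)=\{u\in[0,1]^V:\{v:0<u_v<1\}\in K\},\qquad F=\{u\in R:\text{some }u_v=0\}.$$
Then $R$ is the union of $F$ and the cone $\{\mathbf 1-ap:p\in|K|,\ 0\le a\le1\}$, attached along
$$\varphi_K:|K|\to F,\qquad p\mapsto\mathbf 1-p.$$
Iterating, $R$ is built from a point by attaching cones along the maps $\varphi_{K_I}$, in order of increasing $|I|$. This is the fat wedge filtration of [IK1, §3]. It is called *trivial* if every $\varphi_{K_I}$ is null-homotopic.

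The space $Z$ is a quotient of $R\times\prod X_v$ under $\mu(u,y)=(u_v\cdot y_v)_v$. Define $q^+:Z\to|K|_+\wedge\widehat X\wedge S^1$ by
$$q^+\mu(\mathbf 1-ap,y)=p\wedge y\wedge a,\qquad q^+\mu(u,y)=*\quad(u\in F).$$
Choose a base point of $M$ and use its image as the base point of $|K|$. Projecting $|K|_+\to|K|$ turns $q^+$ into a map $q:Z\to T$. Up to our identification of suspensions, $q$ collapses the points having some coordinate at the base point.

The polyhedral product $Z_I$ of $K_I$ is a retract of $Z$, so we also get maps $q_I:Z\to Z_I\to T_I$. The splitting of [BBCG] is the sum of their suspensions. Thus
$$(q_{I*})_I:\widetilde H_*(Z)\xrightarrow{\ \cong\ }\bigoplus_I\widetilde H_*(T_I).\tag{4}$$
This is the isomorphism meant in (2). Note that $q_J$ is constant on $Z_I$ unless $J\subseteq I$.

**Proposition 3.1.** *The map $\varphi_K\tau:M\to F$ is null-homotopic. There is a map $r:\Sigma M\wedge\widehat X\to Z$ with $qr\simeq\Sigma\tau\wedge1$.*

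*Proof.* For $x\in M$ and $\min x\le s\le\max x$, put
$$u(x,s)_v=\min\Big(1,\max\Big(0,\frac{s-x_v}{\delta(x)}\Big)\Big).$$
The coordinates lying in $(0,1)$ are those with $s-\delta(x)<x_v<s$, and they form a face. The coordinates in $\operatorname{top}(x)$ vanish. Hence $u(x,s)\in F$. We have $u(x,\max x)=\mathbf 1-\tau(x)$ and $u(x,\min x)=0$, which gives the null-homotopy.

Define $\rho:M\times[0,1]\to R$ by $\rho(x,a)=\mathbf 1-2a\tau(x)$ for $a\le\frac12$, followed by this null-homotopy for $a\ge\frac12$. It descends to the unreduced suspension, which we base at the pole $a=1$. Since $\mu(0,y)=*$, the map $\mu(\rho\times1)$ induces
$$\tilde r:\Sigma M\wedge\Big(\prod X_v\Big)_+\to Z,\qquad q\tilde r(x,a,y)=\tau(x)\wedge y\wedge\min(2a,1).$$
So $q\tilde r\simeq\Sigma\tau\wedge\mathrm{pr}$, where $\mathrm{pr}:(\prod X_v)_+\to\widehat X$ is the projection. The suspension of $\mathrm{pr}$ has a right homotopy inverse, by the standard splitting of a suspended product. Composing $\tilde r$ with the resulting map gives $r$. ∎

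Let $\mathrm{ev}:\Sigma\Omega Z\to Z$ be the evaluation map.

**Proposition 3.2.** *There is a map $h:\Sigma\Omega Z\to\Sigma M\wedge\widehat X$ such that*
$$(\Sigma\tau\wedge1)_*\,h_*=\pm\, q_*\,\mathrm{ev}_*$$
*on reduced homology with any coefficients.*

*Proof.* We first fix a convention that takes care of continuity at base points. For a pointed CW complex $Y$, choose $\kappa:Y\to Y$ that is pointed homotopic to the identity and constant near $*$. Suppose given a pointed map $g:B\to Y$ and a continuous *label* $\ell:g^{-1}(Y\setminus *)\to C$. Define
$$\langle\ell,g\rangle:B\to C_+\wedge Y,\qquad b\mapsto\ell(b)\wedge\kappa g(b),$$
with value $*$ where $g(b)=*$. This map is continuous, because it is constant near $g^{-1}(*)$.

A homotopy of pairs $(\ell,g)$ gives a homotopy of these maps. If $b\mapsto\ell(b)\wedge g(b)$ is already continuous, it is homotopic to $\langle\ell,g\rangle$. In particular, $\langle\ell,g\rangle\wedge1\simeq\langle\ell,\kappa g\wedge1\rangle\simeq\langle\ell,g\wedge1\rangle$.

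*Definition of $h$.* Take $V=\{1,\dots,m\}$. A loop $\gamma\in\Omega Z$ gives pointed maps $\bar\gamma_i:S^1\to X_i\wedge S^1$, which we compose. Starting from $t_1\in S^1$, write successively
$$\bar\gamma_i(t_i)=y_i\wedge t_{i+1}\qquad(i=1,\dots,m).$$
This defines a continuous map
$$g:\Omega Z\wedge S^1\to\widehat X\wedge S^1,\qquad g(\gamma,t_1)=y_1\wedge\dots\wedge y_m\wedge t_{m+1}.$$
Where $g\ne*$, the times $t_i\in(0,1)$ are continuous functions and $\gamma_i(t_i)\notin X_i$ for all $i$. For every $t$ we then have
$$\{i\le m:t_i=t\}\subseteq\{i:\gamma_i(t)\notin X_i\}\in K.$$
Hence $(t_1,\dots,t_m)\in M$. Put
$$h^+=\langle(t_1,\dots,t_m),g\rangle:\Omega Z\wedge S^1\to M_+\wedge\widehat X\wedge S^1,$$
and let $h$ be its composite with the projection $M_+\to M$.

*Step 1. The map $h^+\wedge1_{S^{m-1}}$ is homotopic to*
$$P:\Omega Z\wedge S^m\to M_+\wedge\widehat X\wedge S^m,\qquad P(\gamma,t)=\Big\langle t,\ \bigwedge_i\bar\gamma_i(t_i)\Big\rangle,$$
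*where now $t=(t_1,\dots,t_m)$ are the coordinates of $S^m=(S^1)^{\wedge m}$.*

Let $G_i$ apply $\bar\gamma_i$ to the first circle coordinate of $S^m$. For pointed self-maps $\alpha_0,\dots,\alpha_m$ of $S^m$, consider
$$\alpha_mG_m\alpha_{m-1}\cdots\alpha_1G_1\alpha_0:S^m\to\widehat X\wedge S^m.$$
Label this composite by the first circle coordinates of the inputs of $G_1,\dots,G_m$. As above, the label lies in $M$ wherever the composite is not $*$. The homotopy class of the resulting map on $\Omega Z\wedge S^m$ depends only on the degrees of the $\alpha_i$. Taking all $\alpha_i=1$ gives $h^+\wedge1$.

Let $\beta_1=1$. For $i>1$, let $\beta_i$ swap coordinates $1$ and $i$ and then reflect the $i$-th coordinate. Each $\beta_i$ has degree $1$, and $\beta_i^{-1}G_i\beta_i$ applies $\bar\gamma_i$ to the $i$-th coordinate. Taking $\alpha_0=\beta_1$, $\alpha_i=\beta_{i+1}\beta_i^{-1}$ for $0<i<m$, and $\alpha_m=\beta_m^{-1}$ gives $P$.

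*Step 2. Deforming $P$ with labels in $U(K)$.*

From now on, regard labels as points of $U(K)\supseteq M$. Let $\Lambda$ be the quotient of $\{\lambda\in[0,1]^m:\max\lambda=1\}$ by the subspace where some coordinate vanishes. (For $m=1$, $\Lambda=S^0$.) The map $(s,\lambda)\mapsto s\lambda$ is a homeomorphism $S^1\wedge\Lambda\to S^m$.

In these coordinates $P$ has label $s\lambda$. Move the label linearly to $\lambda$, which has the same top set. Next replace the $i$-th smash factor by
$$\overline{e_i\cdot\gamma_i(sf_i)},$$
where the pairs $(e_i,f_i)$ move simultaneously and linearly along
$$(1,\lambda_i)\ \longrightarrow\ (\lambda_i,\lambda_i)\ \longrightarrow\ (\lambda_i,1).$$

If $\lambda_i=0$, the $i$-th factor is $*$ throughout. If $\lambda_i=1$, it is $\bar\gamma_i(s)$ throughout, which is $*$ for $s\in\{0,1\}$. So the homotopy is well defined on $\Omega Z\wedge S^1\wedge\Lambda$. Wherever the smash product is not $*$, we have
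$$\operatorname{top}(\lambda)\subseteq\{i:\gamma_i(s)\notin X_i\}\in K,\tag{5}$$
so the label lies in $U(K)$. We arrive at the map
$$(\gamma,s,\lambda)\mapsto\Big\langle\lambda,\ \bigwedge_i\overline{\lambda_i\cdot\gamma_i(s)}\Big\rangle.\tag{6}$$

*Step 3. Identifying (6).*

Where the smash product in (6) is not $*$, we can write uniquely $\gamma(s)=\mu(\mathbf 1-ap,y)$ with $p\in|K|$ and $0<a<1$. The smash product is then $y\wedge g_p(a,\lambda)$, where
$$g_p:S^1\wedge\Lambda\to S^m,\qquad g_p(a,\lambda)=\big(\lambda_i(1-ap_i)\big)_i .$$

By (5), $\operatorname{top}(\lambda)\subseteq\operatorname{supp}p$. For $v\in\operatorname{top}(\lambda)$ and $w\notin\operatorname{supp}p$, we therefore have both $\lambda_v>\lambda_w$ and $p_v>p_w$. So every point of the segment from $\lambda$ to $p$ has top set contained in $\operatorname{supp}p$, and lies in $U(K)$. Move the label to $p$ along this segment. Then (6) becomes
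$$(j_+\wedge1)\circ\Gamma\circ\big((q^+\mathrm{ev})\wedge1_\Lambda\big),\qquad\Gamma(p\wedge y\wedge a\wedge\lambda)=p\wedge y\wedge g_p(a,\lambda).$$

The map $g_p$ is well defined for every $p$ in the full simplex $|2^V|$. Indeed, at $a=0$ some output coordinate is $1$, and at $a=1$ some output coordinate is $0$. Contracting the full simplex to its first vertex gives $\Gamma\simeq1\wedge g_0$, where
$$g_0(a,\lambda)=(\lambda_1(1-a),\lambda_2,\dots,\lambda_m).$$
The preimage of the open cube under $g_0$ is $\{\lambda_1=1,\ 0<a,\lambda_2,\dots,\lambda_m<1\}$, and it maps homeomorphically onto the open cube. Hence $g_0$ has degree $\pm1$.

The inclusion $M\subseteq U(K)$ is homotopic to $j\tau$, and $j$ is a homotopy equivalence. Steps 1–3 therefore give $(\tau_+\wedge1)_*h^+_*=\pm q^+_*\mathrm{ev}_*$. Projecting $|K|_+\to|K|$ completes the proof. ∎

## 4. Proof of Theorem B

The implication (ii)⇒(i) is clear.

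### (i)⇒(iii)

A retract of a co-H-space is a co-H-space, so every $Z_I$ is one. By Lemma 2.2(d), it suffices to treat those $I$ with $K_I$ connected. We may thus assume that $I=V$ and $K$ is connected. Then $T$ is simply connected.

By Ganea's criterion [Ga], $\mathrm{ev}$ has a right homotopy inverse $\psi:Z\to\Sigma\Omega Z$. The space $Z$ is connected, and $\pi_1(Z)$ is free because it is a retract of $\pi_1(\Sigma\Omega Z)$. Attach 2-cells along a free basis to obtain a simply connected space $Z'$. Then $H_i(Z)\cong H_i(Z')$ for $i\ge2$, and every map from $Z$ to a simply connected space extends over $Z'$.

Write
$$\Sigma M\wedge\widehat X\simeq E\vee(\text{circles}),\qquad T_J\simeq E_J\vee(\text{circles}),$$
with $E$ and all $E_J$ simply connected and $E_V=T$. If the $X_v$ are connected there are no circles. If $X_v=S^0$, use (3).

Use the comultiplication to add the maps $Z\to T_J\to E_J$. By (4), the sum extends to a homology equivalence $Z'\to\bigvee_JE_J$, which is a homotopy equivalence. The summand $E_V$ therefore gives a map $e:T\to Z'$ with $q_*e_*=1$ in degrees at least $2$.

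Extend the composite of $h\psi$ with the projection to $E$ over $Z'$, and form
$$T\xrightarrow{e}Z'\to E\to\Sigma M\wedge\widehat X\xrightarrow{\Sigma\tau\wedge1}T.$$
By Proposition 3.2, this induces $\pm1$ on reduced homology. Since $T$ is simply connected, it is a homotopy equivalence. This proves (iii).

### (iii)⇒(ii) for connected $X_v$

We may assume each $X_v$ has a single 0-cell. Then $Z$ is obtained from $\prod X_v$ by attaching cells of dimension at least $2$. Each inclusion $X_v\to Z$ is null-homotopic, because $\{v\}\in K$. Hence $Z$ is simply connected, as are the $T_I$.

Proposition 3.1 and (iii) give maps $s_I:T_I\to Z_I\subseteq Z$ with $q_Is_I\simeq1$. Also $q_Js_I$ is constant unless $J\subseteq I$. By (4), the map $\bigvee_I T_I\to Z$ is unitriangular on homology. It is therefore a homotopy equivalence.

### (iii)⇒(ii) for $X_v=S^0$

We show that every $\varphi_{K_I}$ is null-homotopic. That statement implies (ii) by the cone decomposition of $R$, so this also proves the last sentence of Theorem B. Since (iii) passes to restrictions, it suffices to treat $\varphi_K$.

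First, the 1-skeleton of $K$ is chordal. Otherwise some $K_I$ is a cycle of length at least $4$. Its minimal non-faces are pairs, so $M_I$ is a complement of hyperplanes and $H_1(M_I)=0$. Since $H_1(K_I)\neq0$, this contradicts (iii).

Suppose $K$ is connected. Let $M_c$ run over the components of $M$, and attach a cone on each along $\tau$:
$$B=|K|\cup\bigcup_cCM_c.$$
By Proposition 3.1, $\varphi_K$ extends over $B$. So it suffices to show that $|K|\to B$ is null-homotopic.

By chordality, $\pi_1(|K|)$ is normally generated by cycles of length $3$. Each of these bounds a face or is the boundary of a minimal non-face. In the second case it dies in $B$ by Lemma 2.2(b). Hence $B$ is simply connected, and so is $\widehat B=B\cup C|K|$.

Let $E=\bigvee_c\Sigma M_c$, formed from unreduced suspensions joined at their upper poles. Map $E\to\widehat B$ by sending the lower cones identically to the $CM_c$ and the upper cones to $C|K|$ by $C\tau$. The composite $E\to\widehat B/B=\Sigma|K|$ is $\Sigma\tau$ on each summand.

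Take a right homotopy inverse of $\Sigma\tau$ and compose it with the projection $\Sigma M\to E$ from (3). We obtain a map $\Sigma|K|\to\widehat B$ whose composite to $\widehat B/B$ is a homology isomorphism. Thus $B\vee\Sigma|K|\to\widehat B$ is a homology equivalence of simply connected spaces, and $B\to\widehat B$ has a left homotopy inverse. Since $|K|\to\widehat B$ is null-homotopic, so is $|K|\to B$.

If $K$ is disconnected, the restriction of $\varphi_K$ to a component $|K_J|$ is $\varphi_{K_J}$ followed by the map that sets all coordinates outside $J$ equal to $1$. So $\varphi_K$ is null-homotopic on each component. The space $F$ is path connected, being a union of the connected spaces $Z_1(K_{V\setminus v})$, which all contain $0$. Hence $\varphi_K$ is null-homotopic. ∎

## 5. Proof of Theorem A and the Corollary

Take $X_v=S^{n-1}$ and put $N=N(I)=1+(n-1)|I|$. The map in Theorem B(iii) is then $\Sigma^N\tau_I$.

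For pointed spaces $A,Y$ of CW type with $A$ a finite complex, Freudenthal's theorem says that stabilization
$$[\Sigma^NA,\Sigma^NY]\to\{A,Y\}\quad\text{is bijective if }\dim A\le N-2.\tag{7}$$
For $n\ge2$ we have $\dim K_I\le|I|-1\le N-2$. Hence, for every $n\geq1$, the group $\mathrm{Sph}_j(K_I)$ is the image of $\pi_{j+N}(\Sigma^NM_I)$ in $\widetilde H_j(K_I)$.

*Proof of A(2).* A spherical homology class of $Z$ projects to a spherical class of $Z_I$. Every pointed map $S^i\to Z_I$ with $i\geq1$ factors through $\mathrm{ev}:\Sigma\Omega Z_I\to Z_I$. By Proposition 3.2, the $I$-component of the class lies in $\mathrm{Sph}_*(K_I)$.

Conversely, let $\xi\in\mathrm{Sph}_j(K_I)$. Proposition 3.1 gives a spherical class of $Z_I\subseteq Z$ with $I$-component $\xi$. Its other nonzero components are indexed by sets $J\subsetneq I$, and lie in $\mathrm{Sph}_*(K_J)$ by the previous paragraph. By induction on $|I|$ they are themselves spherical. Subtracting them shows that $\xi$ is spherical. ∎

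*Proof of A(1).* A wedge of spheres has free homology and a surjective Hurewicz map. So necessity follows from A(2).

Conversely, assume the condition, and first let $K_I$ be connected. Representing a basis of $\widetilde H_*(K_I)$ gives a map from a wedge of spheres to $\Sigma^NM_I$ whose composite with $\Sigma^N\tau_I$ is a homology equivalence of simply connected spaces. Hence $T_I$ is a wedge of spheres and $\Sigma^N\tau_I$ has a right homotopy inverse. Both conclusions extend to disconnected $K_I$, by (3) and Lemma 2.2(d). Theorem B now gives $Z_n(K)\simeq\bigvee_IT_I$, which is a wedge of spheres. ∎

*Proof of the Corollary.* For $n\ge2$, (7) shows that $\Sigma^N\tau_I$ has a right homotopy inverse exactly when $\tau_I$ has a stable one. Now apply Theorems A and B and the inclusion $\mathrm{Sph}^1\subseteq\mathrm{Sph}^\infty$. ∎

**Recovering the Grujić–Welker theorem.** By Lemma 2.2(b), the classes of boundaries of minimal non-faces of $K_I$ lie in $\mathrm{Sph}^1_*(K_I)$. Suppose they span $\widetilde H_*(K_I;\mathbb F_p)$ for all $I$ and all primes $p$. By universal coefficients, $\widetilde H_*(K_I)$ is then free and generated by them. So $Z_n(K)$ is a wedge of spheres for every $n\ge1$. The hypothesis holds when the Alexander dual is sequentially Cohen–Macaulay over every field [AB], and in particular when it is vertex decomposable.

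## 6. Proof of Theorem C

Let $\Bbbk$ be a field and $\Bbbk[K]$ the Stanley–Reisner ring. Let $\beta_{i,\alpha}$ be its multigraded Betti numbers over the polynomial ring. By Hochster's formula they vanish outside squarefree degrees, and $\beta_{i,I}=\dim\widetilde H_{|I|-i-1}(K_I;\Bbbk)$. The complex $K$ is *Golod* over $\Bbbk$ if
$$\sum_{i,\alpha}\dim\operatorname{Tor}_i^{\Bbbk[K]}(\Bbbk,\Bbbk)_\alpha\,s^ix^\alpha=\frac{\prod_v(1+sx_v)}{1-\sum_{i\ge1,\alpha}\beta_{i,\alpha}s^{i+1}x^\alpha}.\tag{8}$$
This property passes to restrictions, by setting variables equal to zero. We use the following known facts.

* If $Z_2(K)$ is a suspension, then $K$ is Golod over every field [GT; IK1].
* We have $H^*(Z_2(K);\Bbbk)\cong\operatorname{Tor}^{\Bbbk[x_v:v\in V]}(\Bbbk[K],\Bbbk)$ and $H^*((S^1)^m\times\Omega Z_2(K);\Bbbk)\cong\operatorname{Tor}^{\Bbbk[K]}(\Bbbk,\Bbbk)$. In both, $\operatorname{Tor}_{i,\alpha}$ has degree $2|\alpha|-i$. The first is an isomorphism of rings [BP, Chapters 4 and 8].
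* We have $H^i(M(K);\Bbbk)\cong\operatorname{Tor}^{\Bbbk[K]}_{m-i}(\Bbbk,\Bbbk)_{(1,\dots,1)}$ [PRW].

The implication (b)⇒(a) is trivial. If (a) holds, the Corollary shows that $Z_2(K)$ is a wedge of spheres, and (c) follows.

Assume (c). The hypotheses pass to restrictions, so by Theorem A it suffices to prove $\mathrm{Sph}^1_*(K)=\widetilde H_*(K)$.

*Step 1. $H_*(M)$ is torsion-free.* By (c), the right side of (8) does not depend on the field. By [PRW], neither do the Betti numbers of $M$. Since $M$ has the homotopy type of a finite complex, its homology is torsion-free.

*Step 2. $\tau_*$ is surjective.* Let $Z=Z_2(K)$, with reduced Poincaré polynomial $\widetilde P(t)$ over $\Bbbk$. Substituting $s=t^{-1}$ and $x_v=t^2$ in (8) shows that $\Omega Z$ has Poincaré series
$$\frac1{1-t^{-1}\widetilde P(t)}.$$
This is also the series of the $E_1$-term of the Eilenberg–Moore spectral sequence for $H^*(\Omega Z;\Bbbk)$, namely the bar construction on $H^*(Z;\Bbbk)$. So that spectral sequence collapses at $E_1$. Its edge map on words of length one is the cohomology suspension $\mathrm{ev}^*$, which is therefore injective.

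Thus $\mathrm{ev}_*$ is surjective over $\Bbbk$. So is $q_*$, by the splitting of [BBCG]. Proposition 3.2 shows that $\tau_*$ is surjective over every field. Both $H_*(M)$ and $H_*(K)$ are finitely generated and free, so $\tau_*$ is surjective over $\mathbb Z$.

*Step 3. The Hurewicz map of $\Sigma M$ is surjective in degrees $1$ to $4$.* By (3), it suffices to treat $Y=\Sigma M_c$ for a component $M_c$. This space is simply connected with free homology. It therefore has a CW model with one cell for each basis element and zero cellular differential [Ha, Proposition 4C.1].

The 3-skeleton of this model is a wedge of 2-spheres and 3-spheres, and each 4-cell is attached by an element of $\pi_3(\bigvee S^2)$. That group is free abelian on Hopf maps and Whitehead products. The coefficients of an attaching map are detected by the cup product $H^2\otimes H^2\to H^4$, which vanishes in a suspension. So the 4-skeleton is a wedge of spheres.

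Since $\widetilde H_j(K)=0$ for $j\ge4$, Steps 2 and 3 give $\mathrm{Sph}^1_*(K)=\widetilde H_*(K)$. This proves (b).

*The case $\dim K\le3$.* Katthän [Ka, Theorem 6.3] proved that in these dimensions $K$ is Golod over $\Bbbk$ as soon as the product on $\widetilde H^*(Z_2(K);\Bbbk)$ is trivial. If $\widetilde H^*(Z_2(K);\mathbb Z)$ is torsion-free with trivial product, this holds over every field, and (c) follows. The converse follows from (b).

*Sharpness* (compare [Li]). Let $K$ be the 9-vertex triangulation of $\mathbb{CP}^2$ [KB], in which every triple of vertices is a face. By the neighbourliness theorem of [IK1], (1) holds. So $K$ is Golod and cup products in $Z_2(K)$ vanish.

Every proper restriction $K_I$ is simply connected. By duality, $H_j(K_I;\Bbbk)\cong H^{4-j}(K,K_{V\setminus I};\Bbbk)=0$ for $j=3,4$. So its reduced homology is concentrated in degree $2$ over every field, and its integral homology is torsion-free. However, $Z_n(K)$ has an iterated suspension of $\mathbb{CP}^2$ as a summand. Hence $Sq^2\neq0$, and $Z_n(K)$ is not a wedge of spheres. ∎

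## 7. Proof of Theorem D

The idea of encoding a map of spheres in an inclusion $K\subseteq K_I*K_J$ is due to Iriye and Yano [IY], who used the Hopf map and a different construction.

**Construction.** Represent $f$ by a simplicial map $\chi:L\to\partial\Delta^{k+1}$, where $L$ triangulates $S^d$ on a vertex set $W$. Since $f$ is essential, $\chi$ is onto on vertices. Put
$$P=\{\sigma\subseteq W:\chi(\sigma)\in\partial\Delta^{k+1}\}\supseteq L.$$

Let $\emptyset\neq J\subseteq W$. If $\chi(J)$ omits a vertex, then $P_J$ is a simplex. Otherwise $\chi:P_J\to\partial\Delta^{k+1}$ is a homotopy equivalence. Indeed, choosing a preimage of each vertex gives a section, and the other composite is contiguous to the identity.

Thus $|L|\to|P|$ is equivalent to $f$. Moreover, if $f$ is stably null, then so is every inclusion $|L_J|\to|P_J|$.

Take new vertices $a,b,c$, and write $Q*a$ for the cone on $Q$ with apex $a$. For $Q\in\{L,P\}$ put $Q^\sharp=2^W\cup(Q*a)$. Collapsing the simplex $2^W$ gives $|Q^\sharp|\simeq\Sigma|Q|$, naturally in $Q$. Define
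$$K=K_f=(L^\sharp*b)\cup(P^\sharp*c).$$

**If $Z_n(K)$ is a co-H-space.** We have $K_{W\cup\{a\}}=P^\sharp$, and $K_{\{b,c\}}$ consists of two points. Consider the inclusion
$$\iota:|K|\to|P^\sharp*K_{\{b,c\}}|=\Sigma|P^\sharp|.$$
Its restriction to the subspace $\Sigma|L^\sharp|\subseteq|K|$ is equivalent to $\Sigma^2f$. By Lemma 2.2(c), $\iota\tau_K$ is null-homotopic. By Theorem B, $\Sigma^N\tau_K$ has a right homotopy inverse, where $N=1+(n-1)(|W|+3)$.

Hence $\Sigma^N\iota$ is null-homotopic, and so is $\Sigma^{N+2}f$. In particular $f$ is stably null. For $n=1$ we get $\Sigma^3f\simeq*$.

**If $f$ is stably null and $n\ge2$.** The suspended splitting (1) is natural for inclusions of subcomplexes [IK1, Corollary 4.2]. So $\Sigma Z_n(L)\to\Sigma Z_n(P)$ is the wedge of the maps
$$\Sigma^{(n-1)|J|+2}\big(|L_J|\to|P_J|\big).$$
These are stably null, and hence null-homotopic by (7).

For $Q\in\{L,P\}$ we have, naturally in $Q$,
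$$Z_n(Q^\sharp)=\big((D^n)^W\times S^{n-1}\big)\cup\big(Z_n(Q)\times D^n\big)\simeq Z_n(Q)*S^{n-1}\simeq\Sigma^nZ_n(Q).$$
Therefore the inclusion
$$B=Z_n(L^\sharp)\times S^{n-1}\ \subseteq\ Y=Z_n(P^\sharp)\times D^n$$
is null-homotopic, and $Y$ is homotopy equivalent to a suspension. Here the last factor is the $c$-coordinate.

Separating the $b$-coordinate gives
$$Z_n(K)=(Y\times S^{n-1})\cup_{B\times S^{n-1}}(B\times D^n).$$
When $B\to Y$ is null-homotopic, such a pushout is homotopy equivalent to
$$(Y\wedge S^{n-1}_+)\vee\Sigma(B\wedge S^{n-1})$$
by [GT, Lemma 3.3]. This is a suspension.

**The example.** Take $f=\sigma_8\circ\nu_{15}:S^{18}\to S^8$ in Toda's 2-primary notation. Then $\Sigma^3f=\sigma_{11}\nu_{18}$ is nonzero in $\pi_{21}(S^{11})$, while $\sigma\nu=0$ stably [To, Chapter VII, in particular Theorem 7.3]. So $Z_n(K_f)$ is a suspension for all $n\ge2$, and $Z_1(K_f)$ is not a co-H-space. ∎

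By [IK1, Theorems 1.2 and 1.3], the fat wedge filtration in this example is trivial for $Z_2(K_f)$ and nontrivial for $Z_1(K_f)$.
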